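\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\dist}{\operatorname{dist}}

\title[Concavity in Fully Nonlinear Eigenvalue Problems]
{A Short Proof of Concavity in Fully Nonlinear Elliptic Eigenvalue Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of S.~Kim and K.-A.~Lee on positive solutions of
$$F(D^2\vp)+\mu\vp^p=0\quad\text{in }\Omega,\qquad \vp=0\quad\text{on }\p\Omega,$$
for a concave, uniformly elliptic, positively $1$-homogeneous operator $F$. It asserts the concavity of $\log\vp$ if $p=1$, and of $\vp^{\frac{1-p}{2}}$ if $0<p<1$. The proof applies directly to every bounded convex domain. It involves no parabolic flow, no approximation, and no derivative of $\vp$ at the boundary.
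\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the shape of viscosity solutions $\vp\in C(\oO)$ of
\begin{equation}\label{eq-main}
\begin{cases}
F(D^2\vp)+\mu\vp^p=0&\text{in }\Omega,\\
\vp>0&\text{in }\Omega,\\
\vp=0&\text{on }\p\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^n$ is a bounded convex domain, $\mu>0$, and $F$ satisfies (F1)--(F3) below. The main theorem of Kim and Lee \cite[Corollaries 4.13 and 5.12]{KL} says, for smooth $\Omega$, that
$$\log\vp\ \text{ is concave if }p=1,\qquad\quad \vp^{\frac{1-p}{2}}\ \text{ is concave if }0<p<1.$$
We prove these two assertions in Theorems \ref{thm-log} and \ref{thm-power}, assuming neither smoothness nor strict convexity of $\Omega$.

For the Laplacian the results are due to Brascamp and Lieb \cite{BL} and to Kennington \cite{Ke}; see also \cite{Ko,Ka}. Kim and Lee follow the parabolic method of \cite{LV} and obtain $\vp$ from the large time behavior of $u_t=F(D^2u^m)$, $m=1/p$. They smooth $F$, differentiate the equation twice, and estimate second derivatives at the boundary.

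There are also elliptic proofs. The envelope method of Alvarez, Lasry and Lions \cite{ALL} was developed for power concavity by Bianchini and Salani \cite{BS}; see also \cite{S,ILS}. Crasta and Fragal\`a \cite{CF} use it for the log-concavity of fully nonlinear eigenfunctions, first in smooth strongly convex domains and then by approximation. The work closest to our case $p=1$ is the recent short proof of Bryan, Clutterbuck and Rankin \cite{BCR} for Schr\"odinger operators, which builds on Colesanti \cite{Co}. It is variational and so does not apply to \eqref{eq-main}.

\subsection{}
Fix $0<\lambda\le\Lambda$. Pucci's operators $\cM^-(M)$ and $\cM^+(M)$ are the infimum and the supremum of $\operatorname{tr}(AM)$ over symmetric matrices $A$ with $\lambda I\le A\le\Lambda I$. Our hypotheses on $F$ are those of \cite{KL}: for symmetric $n\times n$ matrices $M,M'$,
\begin{enumerate}
\item[(F1)] $\cM^-(M-M')\le F(M)-F(M')\le\cM^+(M-M')$;
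\item[(F2)] $F(tM)=tF(M)$ for $t\ge0$;
\item[(F3)] $F$ is concave.
\end{enumerate}

\subsection{}
The simplification comes from the treatment of the boundary.
\begin{enumerate}[(i)]
\item For $p=1$ we show, as in \cite{BCR}, that the sup-convolution of $\vp$ with itself is a multiple of $\vp$, and we find the multiple at a maximum point. The computation behind Lemma \ref{lem-super} is known \cite{CF,BCR}. In \cite{BCR} it is followed by Alexandrov's theorem, a Lipschitz bound up to the boundary, an integration by parts and the simplicity of the eigenvalue. We use instead one quadratic barrier and the strong maximum principle. Treating a compact set and a thin boundary layer separately is an idea of Berestycki, Nirenberg and Varadhan \cite{BNV}.

\item For $p<1$ we maximize Korevaar's concavity function \cite{Ko} of $w=\vp^{\frac{1-p}{2}}$ and, as Kennington does \cite{Ke}, move its two endpoints at different speeds. Both in this method and in the envelope method, endpoints on $\p\Omega$ are customarily excluded by Hopf's lemma, and general domains are then reached by approximation. Our observation is that they need not be excluded. The speed of each endpoint is the value of $w$ there, so an endpoint on $\p\Omega$ stays at rest, and the interior computation covers it. No comparison principle or uniqueness theorem is needed.
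\end{enumerate}

\subsection{}
Section \ref{sec-pre} records the two textbook results that we quote. Sections \ref{sec-log} and \ref{sec-power}, which are independent of each other, prove the theorem for $p=1$ and for $0<p<1$. Section \ref{sec-flow} is a supplement: it shows that the same computations give the preservation of concavity along the flows of \cite{KL}. The large time asymptotics in \cite{KL} are neither used nor reproved.

\smallskip
\noindent\textbf{Notations.} For $q\in\R^n$ we write $q\otimes q=qq^T$. Symmetric matrices are ordered as quadratic forms.

\section{Preliminaries}\label{sec-pre}

By (F2) and (F3), $F$ is superadditive, and by (F1) it is monotone. Hence, for $a,b,c\ge0$,
\begin{equation}\label{eq-F}
aX+bY\le cZ\quad\Longrightarrow\quad aF(X)+bF(Y)\le cF(Z).
\end{equation}
Since $F(0)=0$, we also have $F\ge\cM^-$. In particular $F(e\otimes e)\ge\lambda$ if $|e|=1$.

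For continuous $g$ and $f$, the inequality $F(D^2g)\le f$ holds in the \emph{viscosity sense} if $F(D^2\zeta(z))\le f(z)$ whenever $\zeta\in C^2$ and $g-\zeta$ has a local minimum at $z\in\Omega$. We quote the following from \cite{CC}.

\begin{enumerate}
\item{[\emph{Interior regularity}]} Let $u$ be a viscosity solution of $F(D^2u)=f$ in $\Omega$. If $f$ is continuous, then $u$ is locally H\"older continuous \cite[Proposition 4.10]{CC}. If $f$ is locally H\"older continuous, then $u\in C^2(\Omega)$ \cite[Theorems 6.6 and 8.1]{CC}.

\item{[\emph{Strong maximum principle}]} Let $g\in C(\Omega)$ be nonnegative, with $\cM^-(D^2g)\le0$ in the viscosity sense. If $g$ vanishes at a point of $\Omega$, then $g\equiv0$ \cite[Proposition 4.9]{CC}.
\end{enumerate}

By (1) with $f=-\mu\vp^p$, every solution of \eqref{eq-main} belongs to $C^2(\Omega)$ and satisfies the equation pointwise. All functions below are continuous, so it suffices to check concavity at midpoints.

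\section{Log-concavity}\label{sec-log}

Let $\vp$ solve \eqref{eq-main} with $p=1$. Extend it by zero to $\R^n$ and set
$$\psi(z)=\max_{h\in\R^n}\sqrt{\vp(z+h)\,\vp(z-h)}.$$
Since $\sqrt\vp$ is continuous with compact support, the maximum is attained and $\psi$ is continuous. Clearly
\begin{equation}\label{eq-psi}
\vp\le\psi\le\max\vp,
\end{equation}
and $\psi=0$ on $\p\Omega$ because $\Omega$ is convex. Our goal is to show that $\psi=\vp$.

\begin{lemma}\label{lem-super}
For every $\theta>0$, the function $g=\theta\vp-\psi$ satisfies
\begin{equation}\label{eq-super}
F(D^2g)+\mu g\le0\quad\text{in $\Omega$ in the viscosity sense},\qquad g=0\quad\text{on }\p\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta\in C^2$, and let $g-\zeta$ have a local minimum at $z_0\in\Omega$. Choose $h$ attaining $\psi(z_0)$. Since $\psi(z_0)>0$, the points $x=z_0+h$ and $y=z_0-h$ lie in $\Omega$. With $v=\log\vp$, the optimality of $h$ gives $Dv(x)=Dv(y)=:q$.

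Keep $h$ fixed and put $\sigma(z)=\sqrt{\vp(z+h)\vp(z-h)}$, which is $C^2$ near $z_0$. As $D^2\vp/\vp=D^2v+Dv\otimes Dv$, we have
$$\frac{D^2\sigma(z_0)}{\sigma(z_0)}=\frac{D^2v(x)+D^2v(y)}{2}+q\otimes q=\frac{D^2\vp(x)}{2\vp(x)}+\frac{D^2\vp(y)}{2\vp(y)}.$$
Thus $F(D^2\sigma(z_0))\ge-\mu\sigma(z_0)$ by \eqref{eq-F}. Since $\sigma\le\psi$ with equality at $z_0$, the function $\theta\vp-\sigma-\zeta$ also has a local minimum at $z_0$. There $D^2\zeta+D^2\sigma\le\theta D^2\vp$, and \eqref{eq-F} gives
\[F(D^2\zeta)\le\theta F(D^2\vp)-F(D^2\sigma)\le-\mu\theta\vp+\mu\psi=-\mu g.\qedhere\]
\end{proof}

Next we show that a negative minimum cannot lie close to the boundary. Let $d$ be the diameter of $\Omega$.

\begin{lemma}\label{lem-barrier}
If $g\in C(\oO)$ satisfies \eqref{eq-super} and $g(z_0)=\min_{\oO}g<0$, then $\dist(z_0,\p\Omega)\ge\lambda/(\mu d)$.
\end{lemma}

\begin{proof}
By (F2) we may assume that $g(z_0)=-1$. Let $\bar z\in\p\Omega$ be nearest to $z_0$, and let $e$ be the inner unit normal of a supporting hyperplane at $\bar z$. Then $\ell(z)=e\cdot(z-\bar z)$ satisfies $0\le\ell\le d$ on $\oO$ and $\ell(z_0)\le\dist(z_0,\p\Omega)$. For $\zeta=-\frac\mu\lambda\,\ell\,(d-\ell)$ we have
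$$F(D^2\zeta)+\mu g=\frac{2\mu}{\lambda}F(e\otimes e)+\mu g\ge2\mu-\mu>0\quad\text{in }\Omega.$$
By \eqref{eq-super}, $g-\zeta$ has no local minimum in $\Omega$. It is nonnegative on $\p\Omega$, hence in $\Omega$. At $z_0$ this yields $1\le-\zeta(z_0)\le\frac{\mu d}{\lambda}\dist(z_0,\p\Omega)$.
\end{proof}

\begin{theorem}[Log-concavity]\label{thm-log}
Let $F$ satisfy {\rm(F1)--(F3)}, let $\Omega$ be a bounded convex domain, and let $\vp$ solve \eqref{eq-main} with $p=1$. Then $\log\vp$ is concave in $\Omega$.
\end{theorem}

\begin{proof}
Let $z^*$ be a maximum point of $\vp$. The set
$$K=\{z^*\}\cup\{z\in\Omega:\dist(z,\p\Omega)\ge\lambda/(\mu d)\}$$
is a compact subset of $\Omega$. Put $\theta=\max_K\psi/\vp$ and $g=\theta\vp-\psi$. Then $g\ge0$ on $K$, with equality at some point.

By Lemmas \ref{lem-super} and \ref{lem-barrier}, a negative minimum of $g$ would lie in $K$. Hence $g\ge0$ in $\Omega$, and $\cM^-(D^2g)\le F(D^2g)\le-\mu g\le0$ in the viscosity sense. The strong maximum principle gives $g\equiv0$, that is, $\psi=\theta\vp$. Finally $\psi(z^*)=\vp(z^*)$ by \eqref{eq-psi}, so $\theta=1$. Therefore $\vp(x)\vp(y)\le\vp(\frac{x+y}2)^2$ for all $x,y\in\Omega$.
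\end{proof}

\section{Power concavity}\label{sec-power}

Let $0<p<1$. We set
$$\alpha=\frac{1-p}{2},\qquad r=\frac1\alpha-1>0,\qquad N[w]=wD^2w+r\,Dw\otimes Dw.$$
If $\vp$ is a positive $C^2$ function and $w=\vp^\alpha$, then
\begin{equation}\label{eq-chain}
D^2\vp=\tfrac1\alpha\,w^{\frac1\alpha-2}N[w]=\tfrac1\alpha\,\vp^pN[w].
\end{equation}
The theorem needs the next lemma only for $W=w$. A second function is allowed for use in Section \ref{sec-flow}.

\begin{lemma}\label{lem-two}
Let $w,W\in C(\oO)\cap C^2(\Omega)$ be positive in $\Omega$, with $w=0$ on $\p\Omega$. Suppose that
$$C(x,y)=w(x)+w(y)-2W\Big(\frac{x+y}{2}\Big)$$
attains a nonnegative maximum over $\oO\times\oO$ at a pair $(x,y)$ with $x\in\Omega$. Put $z=\frac{x+y}2$, $a=w(x)$, $b=w(y)$ and $k=\frac{a+b}{2W(z)}$. Then
\begin{equation}\label{eq-two}
aN[w](x)+bN[w](y)\le k(a+b)N[W](z),
\end{equation}
where terms with the factor $b$ are read as zero if $y\in\p\Omega$.
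\end{lemma}

\begin{proof}
By convexity $z\in\Omega$, and $k\ge1$ since $C(x,y)\ge0$. Varying $x$ gives $Dw(x)=DW(z)=:q$. Likewise $Dw(y)=q$ if $y\in\Omega$.

For small $\xi\in\R^n$ the pair $(x+a\xi,\,y+b\xi)$ lies in $\oO\times\oO$. This is true also when $y\in\p\Omega$, because then $b=0$. In either case
$$\xi\longmapsto w(x+a\xi)+w(y+b\xi)-2W\Big(z+\frac{a+b}{2}\,\xi\Big)$$
is $C^2$ near $\xi=0$ and has a maximum there. Hence
$$a^2D^2w(x)+b^2D^2w(y)\le\frac{(a+b)^2}{2}D^2W(z)=k(a+b)\,W(z)D^2W(z).$$
Adding $(a+b)\,r\,q\otimes q\le k(a+b)\,r\,q\otimes q$, we obtain \eqref{eq-two}.
\end{proof}

\begin{theorem}[Power concavity]\label{thm-power}
Let $F$ satisfy {\rm(F1)--(F3)}, let $\Omega$ be a bounded convex domain, and let $\vp$ solve \eqref{eq-main} with $0<p<1$. Then $\vp^{\frac{1-p}2}$ is concave in $\oO$.
\end{theorem}

\begin{proof}
By \eqref{eq-chain} and (F2), $w=\vp^\alpha$ satisfies $F(N[w])=-\alpha\mu$ in $\Omega$. If $w$ is not concave, then $C$, with $W=w$, has a positive maximum at some $(x,y)\in\oO\times\oO$. There $w(x)+w(y)>0$, so by symmetry we may assume that $x\in\Omega$. Lemma \ref{lem-two} applies, with $k>1$. But \eqref{eq-two} and \eqref{eq-F} give
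$$-\alpha\mu(a+b)\le-k\,\alpha\mu(a+b),$$
that is, $k\le1$. This is a contradiction.
\end{proof}

This completes the proof of the theorem of Kim and Lee.

\begin{remark}
For $C^2$ solutions, the proof of Theorem \ref{thm-power} uses only (F2) and \eqref{eq-F}, so $F$ may be degenerate elliptic. No such argument can work for $p=1$. Indeed, for $F(M)=M_{11}$ and $\Omega=(0,\pi)^2$, the function $f(x_2)\sin x_1$ solves \eqref{eq-main} with $\mu=p=1$ whenever $f$ is smooth, positive in $(0,\pi)$ and zero at the endpoints. This explains why uniform ellipticity enters Section \ref{sec-log}.
\end{remark}

\section{Parabolic flows}\label{sec-flow}

The flows were not needed above, but their geometric properties, \cite[Corollaries 4.10 and 5.11]{KL}, follow from the same variations and a dilation. For related parabolic results see \cite{Ko,ILS}.

\begin{proposition}
Let $F$ and $\Omega$ be as above and let $m\ge1$. Let $u\in C(\oO\times[0,\infty))\cap C^{2,1}(\Omega\times(0,\infty))$ solve $u_t=F(D^2u^m)$, with $u>0$ in $\Omega\times[0,\infty)$ and $u=0$ on $\p\Omega\times[0,\infty)$. Put $w=\log u$ if $m=1$, and $w=u^{\frac{m-1}2}$ if $m>1$. If $w(\cdot,0)$ is concave, then $w(\cdot,t)$ is concave for all $t>0$.
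\end{proposition}

\begin{proof}
Place the origin at a maximum point of $u(\cdot,0)$, and fix $0<\tau<1$ and $\e>0$. Then $\tau\oO\subset\Omega$, and $w(\tau z,0)\ge w(z,0)$ by concavity. In each case we define a function $W$ which tends pointwise to $w$ as $\e\to0$ and $\tau\to1$. It suffices to show that
$$C(x,y,t)=w(x,t)+w(y,t)-2W(z,t)\le0,\qquad z=\tfrac{x+y}2.$$

(i) Let $m=1$ and $W(z,t)=w(\tau z,\tau^2t)+\e t$. Then
$$w_t=F(D^2w+Dw\otimes Dw),\qquad W_t=F(D^2W+DW\otimes DW)+\e.$$
Fix $T>0$. We have $C\le0$ at $t=0$, and $C\to-\infty$ as $x$ or $y$ approaches $\p\Omega$, uniformly for $t\le T$. If $C$ is positive somewhere in $\Omega\times\Omega\times[0,T]$, it therefore attains its maximum over this set at a time $t>0$. At that point $C_t\ge0$ and
$$Dw(x)=Dw(y)=DW(z),\qquad D^2w(x)+D^2w(y)\le2D^2W(z).$$
Then \eqref{eq-F} gives $C_t\le-2\e$, a contradiction.

(ii) Let $m>1$ and $W(z,t)=\tau^{-1}e^{\e t}\,w\big(\tau z,\frac{e^{2\e t}-1}{2\e}\big)$. By \eqref{eq-chain} with $p=1/m$ and $\vp=u^m$, and by (F2),
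$$w_t=mwF(N[w]),\qquad W_t=mWF(N[W])+\e W.$$
Here $W>0$ on $\oO$, and $C<0$ on $\oO\times\oO$ at $t=0$. Suppose there is a first time $t>0$ at which $C$ vanishes at some $(x,y)$. Then $C_t\ge0$ there. Since $w(x)+w(y)=2W(z)>0$, we may assume that $x\in\Omega$, and Lemma \ref{lem-two} applies with $k=1$. Using \eqref{eq-F}, and $w_t(y)=0$ if $y\in\p\Omega$, we get
$$w_t(x)+w_t(y)\le2mW(z)F(N[W](z))=2W_t(z)-2\e W(z).$$
Thus $C_t<0$, a contradiction.
\end{proof}

\end{document}
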